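\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathcal Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\Id}{Ideal}
\DeclareMathOperator{\re}{Re}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Nuclear property C and $\ZZ$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A noncommutative form of Haver's property C is introduced. It follows from finite nuclear dimension, and from nuclear dimension at most $\omega$, and $C(X)$ has it exactly when $X$ is a C-space. We prove that a separable C$^*$-algebra with this property and without elementary subquotients is pure. By recent results on the Toms--Winter conjecture, such an algebra is then $\ZZ$-stable and has nuclear dimension at most one.
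\end{abstract}

\maketitle

\section{Introduction}

The nuclear dimension of Winter and Zacharias \cite{WZ1} counts the order zero maps needed to approximate the identity map of a C$^*$-algebra. Winter \cite{Winter} and Tikuisis \cite{Tik} proved that a simple, separable, non-elementary C$^*$-algebra of finite nuclear dimension absorbs the Jiang--Su algebra $\ZZ$. Robert and Tikuisis \cite{RT} conjectured the same for algebras that are \emph{nowhere scattered}, meaning that no quotient of an ideal is non-zero and elementary. Their conjecture was recently proved in \cite{OAI1}. All these arguments rely on a bound for the number of order zero maps that is independent of the accuracy of the approximation. A typical use of the bound is Robert's theorem that nuclear dimension $n$ implies $n$-comparison \cite{Robert}.

In topology, many selection and extension theorems reach beyond the finite dimensional spaces, to Haver's C-spaces (see \cite{Haver,Usp}). A compact metric space is a C-space if, for any numbers $\delta_1,\delta_2,\ldots>0$, it is covered by finitely many families $\mathcal U_1,\dots,\mathcal U_n$, where $\mathcal U_i$ consists of disjoint open sets of diameter less than $\delta_i$. No bound on $n$ is required. The one-point compactification of $\bigsqcup_k[0,1]^k$ is a C-space, and the Hilbert cube is not. Our main result is that the noncommutative form of this condition already forces $\ZZ$-stability. Thus a separable, nowhere scattered C$^*$-algebra either has nuclear dimension at most one or, like the Hilbert cube, fails property C. To our knowledge this is new even for simple unital algebras.

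An infinite dimensional version of nuclear dimension was first considered by Robert \cite{Robert}. He defined nuclear dimension at most $\omega$, showed that it implies $\omega$-comparison, and left open how much of the finite dimensional theory extends to it. Zhu and Zhang \cite{ZZ} later introduced an ordinal valued nuclear dimension. Their notion is in the same spirit as ours, but we do not compare the two. Note that $\omega$-comparison is far from implying $\ZZ$-stability: it holds in every simple unital algebra with finite radius of comparison, and Toms \cite{Toms} constructed simple AH algebras for which this radius is finite and non-zero.

Let us give the definitions. All the C$^*$-algebras in our statements are separable, and c.p.c.\ stands for completely positive and contractive.

\begin{definition}
A \emph{colour} of $A$ is a map $\theta=\phi\psi$, where $\psi\colon A\to M$ and $\phi\colon M\to A$ are c.p.c., $M$ is a finite dimensional C$^*$-algebra, and $\phi$ has order zero. Given a finite set $F\subseteq A$ and $\epsilon>0$, the colour $\theta$ is \emph{$(F,\epsilon)$-fine} if
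\[
\|\theta(xa)-\theta(x)a\|\leq\epsilon\|x\|\quad\hbox{and}\quad
\|\theta(ax)-a\theta(x)\|\leq\epsilon\|x\|
\]
for all $a\in F$ and $x\in A$.
\end{definition}

A colour plays the role of a family of disjoint open sets, and fineness corresponds to these sets being small.

\begin{definition}\label{defC}
The C$^*$-algebra $A$ has \emph{nuclear property C} if for all finite sets $F,F_1,F_2,\ldots\subseteq A$ and all $\epsilon,\epsilon_1,\epsilon_2,\ldots>0$ there are $n\in\mathbb N$ and colours $\theta_1,\dots,\theta_n$ of $A$ such that

(i) $\theta_i$ is $(F_i,\epsilon_i)$-fine for each $i$,

(ii) $\sum_{i=1}^n\theta_i$ is contractive and $\|\sum_{i=1}^n\theta_i(a)-a\|<\epsilon$ for all $a\in F$.
\end{definition}

Condition (ii) makes $A$ nuclear. If only constant sequences $(F_i,\epsilon_i)$ are tested, the definition describes all nuclear C$^*$-algebras (by \cite{HKW}). If $n$ is required to stay bounded, it describes those of finite nuclear dimension.

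Recall that $A$ is \emph{pure} if its Cuntz semigroup $Cu(A)$ is almost unperforated and almost divisible. The first condition says that $(k+1)x\leq ky$ implies $x\leq y$. The second says that for $x'\ll x$ and $k\in\mathbb N$ there is $y$ with $ky\leq x$ and $x'\leq(k+1)y$.

\begin{theorem}\label{main}
If $A$ is nowhere scattered and has nuclear property C, then $A$ is pure.
\end{theorem}

\begin{corollary}\label{equiv}
For a nowhere scattered C$^*$-algebra $A$ the following are equivalent:

(i) $A$ has nuclear property C,

(ii) $A$ has nuclear dimension at most $\omega$,

(iii) $A$ has nuclear dimension at most $1$,

(iv) $A$ is nuclear and $A\cong A\otimes\ZZ$.
\end{corollary}

The passage from the theorem to the corollary uses the recent preprints \cite{OAI1,OAI2} (or \cite{EHSSTW} in the simple case), and the equivalence of (iii) and (iv) is due to \cite{OAI1}. What is new is that (i), and hence (ii), implies them. The corollary is a criterion for regularity and a gap theorem for dimension; it does not enlarge the class of classifiable algebras.

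The difficulty in Theorem \ref{main} is that the number of colours is unbounded, different colours need not commute, and the requirements on each colour must be fixed before any of the others is known. Section 2 contains the proof. Section 3 shows how to verify nuclear property C and proves Corollary \ref{equiv}. It also answers a question from \cite{Robert} about the definition of nuclear dimension at most $\omega$, and extends the stability criterion of that paper.

\section{Proof of Theorem \ref{main}}

As in the work of Matui and Sato \cite{MS}, we first compare two positive elements up to a tracially small remainder, and then absorb the remainder. Here one remainder is not enough, since we do not know in advance how small it has to be. We construct a decreasing sequence of remainders (Lemma \ref{generic}) and infinitely many orthogonal places to put them (Lemma \ref{rooms}). The $i$-th colour then moves its share of the $i$-th remainder into the $i$-th place (Lemma \ref{descending}).

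\emph{Notation.} We write $\tilde A$ for $A$ with a new unit adjoined, and $\her(a)$ and $\Id(a)$ for the hereditary subalgebra and the closed ideal generated by $a\in A_+$. Traces are lower semicontinuous with values in $[0,\infty]$, and $d_\tau(a)=\lim_k\tau(a^{1/k})$. The compact convex set of bounded traces of norm at most $1$ is denoted by $\TT(A)$. Each $\tau\in\TT(A)$ is extended to a tracial state on $\tilde A$, and normally to the bidual, and then $\|x\|_p=\tau(|x|^p)^{1/p}$. If $d_\tau(b)<\infty$, then $\tau$ restricts to a bounded trace on $\her(b)$ of norm $d_\tau(b)$.

We use the following standard facts about positive elements (for the first see \cite[Section 1]{Phillips}).

(F1) If $\|a-b\|<\epsilon$ then $(a-\epsilon-t)_+\precsim(b-t)_+$ for $t\geq0$. If $a\leq b$ then $(a-t)_+\precsim(b-t)_+$. Also, $(z^*z-t)_+\sim(zz^*-t)_+$ for all $z$.

(F2) If $a$ lies in the closed ideal generated by positive elements $y_\alpha$, then $(a-\epsilon)_+$ is a finite sum $\sum_k s_k^*y_{\alpha_k}s_k$. In particular, if $a\in\Id(c)$ then $[(a-\epsilon)_+]\leq N[(c-t)_+]$ for some $N\in\mathbb N$ and $t>0$.

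(F3) If $A$ is nuclear and $d_\tau(a)\leq\frac12d_\tau(b)$ for all traces $\tau$, then for each $\epsilon>0$ there is $k\geq1$ with $k[(a-\epsilon)_+]\leq k[b]$. See the proof of \cite[Lemma 1]{Robert}, and recall that lower semicontinuous 2-quasitraces on exact C$^*$-algebras are traces \cite{Haagerup,BK}.

A C$^*$-algebra is nowhere scattered if and only if none of its hereditary subalgebras has a non-zero finite dimensional representation. This property passes to matrix algebras and hereditary subalgebras \cite{TV1}.

\medskip
Let us begin with some remarks on a colour $\theta=\phi\psi$. Write $M=\bigoplus_\beta M_\beta$, where the \emph{blocks} $M_\beta$ are matrix algebras with units $1_\beta$. By \cite{WZ2}, $\phi=\phi(1)\sigma$ for a $*$-homomorphism $\sigma\colon M\to A^{**}$ commuting with $\phi(1)$, and $\tau\phi$ is a trace whenever $\tau$ is. For every representation $\pi$ of $A$,
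\begin{equation}\label{norm}
\|\pi(\phi(m))\|=\max_\beta\|\pi(\phi(1_\beta))\|\,\|m_\beta\|.
\end{equation}
After discarding blocks and moving scalars from $\phi$ to $\psi$, we may assume that $\|\phi(1_\beta)\|=1$ for all $\beta$. Then
\begin{equation}\label{product}
\|\psi(x)\psi(y)\|=\|\theta(x)\theta(y)\|.
\end{equation}

We extend $\psi$ and $\theta$ to $\tilde A$ by letting $\psi(1)$ be the limit of $\psi$ along an approximate unit. The inequalities defining fineness then hold for $x\in\tilde A$. A \emph{part} of $\theta$ is a colour $\theta'=\phi(z\psi(\cdot))$, with $z$ a central projection of $M$. Since $\theta'=\sigma(z)\theta=\theta\sigma(z)$, the parts of an $(F,\epsilon)$-fine colour are $(F,\epsilon)$-fine. Partitioning the set of blocks splits $\theta$ into parts with orthogonal ranges.

A statement holds \emph{for sufficiently fine colours} if, for some $(F,\epsilon)$, it holds for all $(F,\epsilon)$-fine colours. The sign $\approx$ indicates an error that can be made arbitrarily small by taking $\theta$ sufficiently fine, uniformly over the parts of $\theta$ and over $\tau\in\TT(A)$. Thus, with $h=\theta(1)$, for fixed $a,b,x\in\tilde A$ and continuous $f$ we have
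\begin{equation}\label{approx}
\theta(axb)\approx a\theta(x)b,\qquad \theta(a)\approx ha,\qquad f(h)a\approx af(h),\qquad \tau(\theta([a,b]))\approx0 .
\end{equation}
The last relation holds because $\theta([a,b])\approx[a,\theta(b)]$.

\begin{lemma}\label{polar}
Let $c$ be a positive contraction in a C$^*$-algebra $D$, let $0<\eta<1$, and let $y\in D$ satisfy $(1-\eta)c\leq y^*y\leq(1+\eta)c$. Then there is $W\in\overline{yD}$ with $W^*W=c$ and $\|W-y\|\leq\eta^{1/2}$.
\end{lemma}

\begin{proof}
Let $y=U|y|$ be the polar decomposition. Since $c^{1/2}\in\overline{|y|D}$, the element $W=Uc^{1/2}$ lies in $\overline{yD}$ and satisfies $W^*W=c$. Finally, $\|c^{1/2}-|y|\|\leq\|c-y^*y\|^{1/2}$.
\end{proof}

The next proof is adapted from \cite[Proposition 2.5]{WZ1}.

\begin{lemma}\label{permanence}
Nuclear property C passes to matrix algebras and to hereditary subalgebras.
\end{lemma}

\begin{proof}
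For $M_k(A)$, use the colours $\theta_i\otimes\mathrm{id}_{M_k}$. Let $B\subseteq A$ be hereditary and let $e\in B_+$ be a contraction. We claim that, given $\delta>0$, for every sufficiently fine colour $\theta=\phi\psi$ of $A$ there is a colour $\theta'$ of $B$ with $\|\theta'(x)-\theta(exe)\|\leq\delta\|x\|$ for $x\in B$.

Fix a small $\eta>0$ and a contraction $d\in B_+$ with $\|(1-d)^{1/2}e\|^2\leq\eta^3$. Let $\theta$ be so fine that $\|\theta(e^2)-e\theta(1)e\|\leq\eta^3$. Put $p=1_{[\eta,1]}(\psi(e^2))$ and $\psi'=p\psi(e\cdot e)p$. Then $\|\psi'-\psi(e\cdot e)\|\leq2\eta^{1/2}$. The support projection $Q$ of $c=(\phi(p)-\eta)_+$ satisfies $Q\leq\eta^{-2}\theta(e^2)$, whence $\|Q(1-d)Q\|\leq2\eta$. So $y=d^{1/2}c^{1/2}$ satisfies $(1-2\eta)c\leq y^*y\leq c$ and $\|y-c^{1/2}\|^2\leq2\eta$. Take $W$ from Lemma \ref{polar}. As $W^*W=c$ commutes with $\sigma(pMp)$, the formula $\phi'(m)=W\sigma(m)W^*$ defines a c.p.c.\ order zero map $pMp\to B$. Its distance to $\phi|_{pMp}$ is at most $\eta+4(2\eta)^{1/2}$. The claim follows with $\theta'=\phi'\psi'$.

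Now let $(F,\epsilon)$ and $(F_i,\epsilon_i)$ be given in $B$. We may assume that the sets consist of contractions, that $F\subseteq F_i$, and that $\sum_i\epsilon_i<\epsilon$. Choose contractions $e_i\in B_+$ with $\|e_ia-a\|,\|ae_i-a\|<\epsilon_i$ for $a\in F_i$. Apply Definition \ref{defC} in $A$, requiring also that the claim hold for $\theta_i$ with $e=e_i$ and $\delta=\epsilon_i$. The resulting colours $\theta_i'$ of $B$ are $(F_i,5\epsilon_i)$-fine. Their sum has norm at most $1+\epsilon$ and is within $4\epsilon$ of the identity on $F$. It remains to divide by $1+\epsilon$.
\end{proof}

The following lemma is Robert's proof of $n$-comparison, applied to a single colour.

\begin{lemma}\label{onecolour}
Let $a\in A_+$ and $b\in(A\otimes\KK)_+$ satisfy $k[a]\leq k[b]$ for some $k\geq1$, and let $\epsilon>0$. Then $(\theta(a)-\epsilon)_+\precsim b$ for all sufficiently fine colours $\theta$.
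\end{lemma}

\begin{proof}
If not, there is a sequence of counterexamples $\theta_m=\phi_m\psi_m$, factoring through algebras $M^{(m)}$, which is eventually $(F,\delta)$-fine for every $(F,\delta)$. Consider the induced maps
\[
A\xrightarrow{\ \Psi\ }\textstyle\prod_mM^{(m)}/\bigoplus_mM^{(m)}\xrightarrow{\ \Phi\ }\ell^\infty(A)/c_0(A).
\]
We have $\Phi\Psi(x)=hx=xh$, where $h$ is the class of $(\theta_m(1))_m$. By \eqref{product}, $\Psi$ has order zero. So does $\Phi$, and hence both maps, tensored with $\mathrm{id}_\KK$, preserve Cuntz comparison \cite{WZ2}. The Cuntz semigroup of the middle algebra is unperforated \cite[Lemma 2]{Robert}. Therefore $\Psi(a)\precsim\Psi(b)$, and $\Phi\Psi(a)\precsim hb\leq b$. Lifting an element that implements this comparison to within $\epsilon$, we get $(\theta_m(a)-\epsilon)_+\precsim b$ for large $m$, a contradiction.
\end{proof}

\begin{lemma}\label{descending}
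Suppose that $A$ has nuclear property C. Let $a_1\geq a_2\geq\cdots$ be positive elements of $A$, and let $b_i\in(A\otimes\KK)_+$ satisfy $k_i[a_i]\leq k_i[b_i]$ for some $k_i\geq1$. Then for every $\epsilon>0$ there is $n$ such that
\[
[(a_n-\epsilon)_+]\leq\sum_{i=1}^n[b_i].
\]
\end{lemma}

\begin{proof}
Put $\epsilon_i=2^{-i-2}\epsilon$. By Lemma \ref{onecolour} and \eqref{approx} there are colours $\theta_1,\dots,\theta_n$ such that, with $h_i=\theta_i(1)$ and $H=\sum_ih_i$, we have $H\leq1$, $\|\sum_i\theta_i(a_1)-a_1\|<\epsilon/4$, and
\[
(\theta_i(a_i)-\epsilon_i)_+\precsim b_i,\quad
\|\theta_i(a_i)-h_i^{1/2}a_ih_i^{1/2}\|<\epsilon_i,\quad
\|\theta_i(a_1)-h_ia_1\|<\epsilon_i .
\]
For $i\leq n$ we have $a_n\leq a_i$, so (F1) gives
\[
x_i:=(a_n^{1/2}h_ia_n^{1/2}-2\epsilon_i)_+\sim(h_i^{1/2}a_nh_i^{1/2}-2\epsilon_i)_+\precsim(h_i^{1/2}a_ih_i^{1/2}-2\epsilon_i)_+\precsim b_i .
\]
Moreover,
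\[
\|a_n^{1/2}(1-H)a_n^{1/2}\|\leq\|(1-H)^{1/2}a_1(1-H)^{1/2}\|\leq\|(1-H)a_1\|<\epsilon/2 .
\]
Hence $\|a_n-\sum_ix_i\|<\epsilon$, and the lemma follows.
\end{proof}

Let us turn to the construction of orthogonal elements that generate large ideals. We add up one positive contribution from each colour. Positivity keeps the sum large in every relevant irreducible representation, and an averaging operator shows that it also has small spectral values there.

\begin{lemma}\label{two}
Suppose that $A$ is nowhere scattered and has nuclear property C. Let $b\in A_+$, $\epsilon>0$ and $0<\delta<1$. Then there are orthogonal $b_1,b_2\in\her(b)_+$ such that $(b-\epsilon)_+\in\Id(b_1)\cap\Id(b_2)$ and $d_\tau(b_1)\leq\delta d_\tau(b)$ for all traces $\tau$.
\end{lemma}

\begin{proof}
We work in $B=\her(b)$, which has nuclear property C by Lemma \ref{permanence}. Let $K$ be the compact subset of the spectrum of $B$ where $\|\pi(b)\|\geq\epsilon/2$. If no $\pi\in K$ vanishes on an ideal $I$, then $\|b+I\|<\epsilon/2$. Let $a=f(b)$, where $0\leq f\leq1$, $f=0$ on $[0,\epsilon/2]$, and $f=1$ on $[\epsilon,\infty)$. By an \emph{inner map} we mean a map $T(x)=\sum_{j=1}^Nv_j^*xv_j$ with $v_j\in\tilde B$ and $T(1)\leq1$. We call $T$ \emph{admissible} if $\|\pi(T(1))\|>1/2$ for all $\pi\in K$.

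\emph{Step 1. Given an admissible $T$ and $\eta>0$, there is an inner map $S$ such that $ST$ is admissible and $\|ST(q)\|<\eta$ for all minimal projections $q\in B^{**}$.}

Let $N$ be the number of terms of $T$ and choose an integer $L>N/\eta$. By compactness there is $t>1/2$ with $\|\pi(T(1))\|>t$ on $K$. Let $D=\overline{(T(1)-t)_+B(T(1)-t)_+}$. Each $\pi\in K$ yields a non-zero irreducible representation of $D$, necessarily infinite dimensional. By Kadison's transitivity theorem and projectivity of the cone over $M_L$, there is a c.p.c.\ order zero map $\kappa\colon M_L\to D$ with $\pi\kappa\neq0$. So the ideal $I$ generated by the elements $\kappa(e_{11})$, for all these $\kappa$, satisfies $\|b+I\|<\epsilon/2$. By (F2) there is a finite sum
\[
\sum_ks_k^*\kappa_k(e_{11})^2s_k=g(b),
\]
where $0\leq g\leq1$ and $g=1$ on $[\epsilon/2,\infty)$. Put $r_{kl}=L^{-1/2}\kappa_k(e_{l1})s_k$ for $1\leq l\leq L$, and $S(x)=\sum_{k,l}r_{kl}^*xr_{kl}$. Then $S(1)=g(b)$. Since $r_{kl}\in DB$, we have $ST(1)\geq tg(b)$. Thus $ST$ is admissible.

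Let $\xi,\zeta$ be unit vectors in an irreducible representation of $B$. For fixed $k$ the vectors $r_{kl}\zeta$ are orthogonal and have the same length. Hence
\[
\sum_{k,l}|\langle r_{kl}\zeta,\xi\rangle|^2\leq\frac1L\sum_k\|\kappa_k(e_{11})s_k\zeta\|^2\leq\frac1L .
\]
That is, $\|S(q)\|\leq1/L$ for every minimal projection $q$. Since $T(q)$ is a positive contraction of rank at most $N$, we get $\|ST(q)\|\leq N/L<\eta$.

\emph{Step 2. There is a finite set $\mathcal Y$ of positive contractions in $B$ such that $\|ST(y)\|<\eta$ and $\max_{\tau\in\TT(B)}\tau(y)<\eta$ for all $y\in\mathcal Y$, and $\max_{y\in\mathcal Y}\|\pi(y)\|>1/2$ for all $\pi\in K$.}

Given $\pi\in K$, take a minimal projection $q\in B^{**}$ with $\pi(q)\neq0$. It is the infimum of a decreasing net of positive contractions $y_\lambda\in B$ (cf.\ \cite{AAP}). Indeed, take $y_\lambda=y_0(1-u_\lambda)y_0$, where $y_0\in B_+$ is a contraction with $y_0q=q$ and $u_\lambda\in B_+$ increases to the open projection $1_{B^{**}}-q$. We have $\tau(q)=0$ for $\tau\in\TT(B)$, because $\pi$ is infinite dimensional. The sets
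\[
\{\rho\in B^*_+:\|\rho\|\leq1,\ \rho(ST(y_\lambda))\geq\eta\}\quad\hbox{and}\quad\{\tau\in\TT(B):\tau(y_\lambda)\geq\eta\}
\]
form two decreasing nets of compact sets with empty intersection. So both are empty for some $\lambda$, while $\|\pi(y_\lambda)\|=1$. Now use the compactness of $K$.

\emph{Step 3. For every sufficiently fine colour $\theta$ of $B$ there is $y_\theta\in B_+$ such that}
\begin{equation}\label{ytheta}
\|\pi(\theta(a))\|\leq2\|\pi(y_\theta)\|+\eta,\qquad\|ST(y_\theta)\|\leq2\eta,\qquad\tau(y_\theta)\leq2\eta
\end{equation}
\emph{for all representations $\pi$ and all $\tau\in\TT(B)$.}

Assign each block $\beta$ to an element $y\in\mathcal Y$ that maximizes $\|\psi(y)_\beta\|$. This splits $\theta$ into parts $\theta_y$. Put $y_\theta=\sum_y\theta_y(y)$. By \eqref{norm}, $\|\pi(\theta(y))\|\leq\|\pi(y_\theta)\|$ for all $y\in\mathcal Y$ and all $\pi$.

The element $a$ lies in the ideal generated by the elements $(y-1/2)_+$. By (F2) we can write $(a-\eta/2)_+=\sum_jr_j^*r_j$, with $r_j^*r_j\leq2r_j^*y^{(j)}r_j$ and $y^{(j)}\in\mathcal Y$. For sufficiently fine $\theta$ it follows that
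\[
\theta(a)\leq\eta+2\sum_jr_j^*\theta(y^{(j)})r_j .
\]
Since $\sum_jr_j^*r_j\leq1$, this gives the first inequality. Next, $ST(y_\theta)\approx\sum_y\theta_y(ST(y))$, which is an orthogonal sum of elements of norm less than $\eta$. This gives the second. Finally, by the Hahn--Banach theorem and the Jordan decomposition of tracial functionals \cite{CP}, each $y\in\mathcal Y$ differs by a finite sum of commutators from some $y'$ with $\|y'\|<\eta$. By \eqref{approx}, $\tau(y_\theta)\approx\tau(\sum_y\theta_y(y'))$, and the third inequality follows.

\emph{Step 4.} Put $\eta_i=4^{-i-2}\delta$ and $T_0=\mathrm{id}$. Apply the previous steps successively, with $T=T_{i-1}$ and $\eta=\eta_i$, to obtain admissible maps $T_i=S_iT_{i-1}$ and a fineness requirement for each $i$. Nuclear property C provides colours $\theta_1,\dots,\theta_n$ meeting these requirements, with $\|\sum_i\theta_i(a)-a\|<1/4$. Set
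\[
Y=\sum_{i=1}^n2^{i+2}y_{\theta_i}.
\]
Since $T_n=S_n\cdots S_{i+1}T_i$, \eqref{ytheta} gives $\|T_n(Y)\|\leq\sum_i2^{i+3}\eta_i<1/2$. Similarly, $\tau(Y)\leq\delta$ for $\tau\in\TT(B)$.

Let $\pi$ be irreducible with $\|\pi(b)\|\geq\epsilon$. If $\pi(Y)\leq1$, then
\[
1=\|\pi(a)\|\leq\tfrac14+\sum_i(2^{-i-1}+\eta_i)<1,
\]
which is absurd. If $\pi(Y)\geq1$, then $\|\pi(T_n(Y))\|\geq\|\pi(T_n(1))\|>1/2$, which is also impossible. Since $\pi(b)$ is injective, $\pi$ is therefore non-zero on both
\[
b_1=(Y-1)_+\quad\hbox{and}\quad b_2=(1-Y)_+b(1-Y)_+ .
\]
Hence $(b-\epsilon)_+$ belongs to both ideals. If $d_\tau(b)<\infty$, then $d_\tau(b_1)\leq\tau(Y)\leq\delta d_\tau(b)$.
\end{proof}

\begin{lemma}\label{rooms}
Under the same hypotheses on $A$, given $c\in A_+$ and $\epsilon>0$ there are pairwise orthogonal $c_1,c_2,\ldots\in\her(c)_+$ with $(c-\epsilon)_+\in\Id(c_i)$ for all $i$.
\end{lemma}

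\begin{proof}
Lemma \ref{two} gives orthogonal $c_1,c'\in\her(c)_+$ whose ideals contain $(c-\epsilon/2)_+$. By (F2), $(c-\epsilon)_+\in\Id((c'-\epsilon')_+)$ for some $\epsilon'>0$. Repeat with $c'$ and $\epsilon'$, and continue inductively.
\end{proof}

In the next four lemmas $B$ has nuclear property C and no non-zero finite dimensional representations, and $\TT=\TT(B)$. We first construct an approximately central element of mean zero and variance one. Each colour contributes an increment which is almost orthogonal to everything built from the later colours.

\begin{lemma}\label{increment}
Let $G\subseteq B$ be a finite set of contractions and let $\eta>0$. There are contractions $u_1,\dots,u_m\in B$ with the following property. For every sufficiently fine colour $\theta$ there is a self-adjoint contraction $z\in B$ such that, for all $\tau\in\TT$,

(a) $\|[z,x]\|\leq\eta$ and $|\tau(xz^2)-\tau(\theta(x))|\leq\eta$ for $x\in G$,

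(b) $z^2\leq\theta(1)+\eta$,

(c) $|\tau(zxX)|\leq\eta\|X\|_1+\sum_{j=1}^m\|[X,u_j]\|_1$ for $x\in G\cup\{1\}$ and all $X\in\tilde B$.
\end{lemma}

\begin{proof}
Fix a non-zero $\tau\in\TT$. The von Neumann algebra $\pi_\tau(B)''$ is injective, of type II$_1$, and has separable predual. By Connes' theorem \cite{Connes} it is the tensor product of its centre and the hyperfinite II$_1$ factor, so it has a central sequence of pairs of anticommuting symmetries. Approximate these in $\|\cdot\|_2$ by sequences $u,v\in\ell^\infty(B)$ of self-adjoint contractions. Their commutators with elements of $G$ lie in the ideal of $\|\cdot\|_2$-null sequences. As in \cite[Section 3]{KR}, replace $u,v$ by $(1-e)u(1-e)$ and $(1-e)v(1-e)$, with $e$ far out in a quasicentral approximate unit of this ideal. Taking a late term of each sequence, we obtain self-adjoint contractions $u,v\in B$ such that, with $s=\frac{\sqrt{-1}}2[u,v]$,
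\[
\|[u,x]\|,\ \|[v,x]\|<\eta/4\quad\hbox{and}\quad|\tau(xs^2-x)|<\eta/2\qquad(x\in G).
\]
For $\tau=0$ take $u=v=0$.

Let $\mathcal Q$ be the compact set of positive functionals on $B$ of norm at most $1$. Choose finitely many triples $(u_j,v_j,s_j)$, $1\leq j\leq m$, as above such that the open sets
\[
U_j=\{\rho\in\mathcal Q:|\rho(xs_j^2-x)|<\eta/2\hbox{ for all }x\in G\}
\]
cover $\TT$. The compact set $\mathcal Q\setminus\bigcup_jU_j$ contains no trace. So it is covered by finitely many sets $V_l=\{\rho:\re\rho(t_l)>1\}$, with each $t_l$ a commutator.

Given $\theta=\phi\psi$, let $\rho_\beta\in\mathcal Q$ be the composition of $\psi$ with the normalized trace of $M_\beta$. For $\tau\in\TT$ we have $\tau\theta=\sum_\beta c_\beta\rho_\beta$, where $c_\beta=\tau(\phi(1_\beta))$ and $\sum_\beta c_\beta\leq1$. Assign each block to one of the sets $U_j$ or $V_l$ that contains $\rho_\beta$. This splits $\theta$ into parts $\theta_j$ and $\theta'_l$, independently of $\tau$. The sum of the $c_\beta$ over the blocks assigned to $V_l$ is at most $\re\tau(\theta_l'(t_l))\approx0$. Hence $\tau\theta(x)\approx\sum_j\tau\theta_j(x)$ for $x\in G$.

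Put $h_j=\theta_j(1)$ and
\[
z=\sum_{j=1}^mh_j^{1/4}s_jh_j^{1/4}.
\]
The $h_j$ are orthogonal, so $z$ is a self-adjoint contraction. For $x\in G$ we have $[z,x]\approx\sum_jh_j^{1/4}[s_j,x]h_j^{1/4}$, and this orthogonal sum has norm at most $\eta/2$. Also $z^2\approx\sum_j\theta_j(s_j^2)\leq\theta(1)$ and $xz^2\approx\sum_j\theta_j(xs_j^2)$, while
\[
\Big|\sum_j\tau\theta_j(xs_j^2-x)\Big|\leq\frac\eta2\sum_\beta c_\beta\leq\frac\eta2 .
\]
This proves (a) and (b).

For $x\in G\cup\{1\}$, the element $s_jx$ is within $\eta/8$ of $\frac{\sqrt{-1}}2[u_j,v_jx]$. Using orthogonality once more, we see that for sufficiently fine $\theta$,
\[
\Big\|zx-\sum_j[u_j,y_j]\Big\|\leq\eta,\quad\hbox{where }y_j=\tfrac{\sqrt{-1}}2h_j^{1/4}v_jxh_j^{1/4}.
\]
Since $\tau([u_j,y_j]X)=\tau(y_j[X,u_j])$, this proves (c).
\end{proof}

The norm of the sum of the increments may grow with the number of colours, but its fourth moment does not. The estimate below is of the same kind as the noncommutative Burkholder inequalities \cite{JX}; we prove it directly.

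\begin{lemma}\label{variance}
For every finite $G\subseteq B$ and $\epsilon>0$ there is a self-adjoint $w\in B$ such that, for all $x\in G$ and $\tau\in\TT$,
\[
\|[w,x]\|\leq\epsilon,\qquad|\tau(xw)|\leq\epsilon,\qquad|\tau(xw^2)-\tau(x)|\leq8\epsilon,\qquad\|w\|_4\leq2 .
\]
\end{lemma}

\begin{proof}
We may assume that $G$ consists of self-adjoint contractions and that $\epsilon\leq1/200$. Put $G_1=G$ and $\eta_1=\epsilon/2$. Given $(G_i,\eta_i)$, take $u_{i1},\dots,u_{im_i}$ from Lemma \ref{increment}, and put
\[
G_{i+1}=G_i\cup\{u_{i1},\dots,u_{im_i}\},\qquad\eta_{i+1}=\eta_i/(2m_i).
\]
Then $\sum_i\eta_i\leq\epsilon$ and $m_i\sum_{k>i}\eta_k\leq\eta_i$. Apply Definition \ref{defC} with $F=G$. We require $\theta_i$ to be fine enough that Lemma \ref{increment} supplies an element $z_i$, and that $h_i=\theta_i(1)$ commutes with $G_{i+1}$ to within $\eta_{i+1}$. For $0\leq i\leq n$ let
\[
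w_i=\sum_{k=i+1}^nz_k,\qquad R_i=1-\sum_{k=i+1}^nh_k .
\]
Then $0\leq R_i\leq1$, and for $i\geq1$,
\[
\sum_j\|[w_i,u_{ij}]\|\leq\eta_i,\qquad\sum_j\|[R_{i-1},u_{ij}]\|\leq\eta_i .
\]
Fix $\tau\in\TT$ and let $\mu=\max_i\|w_i\|_4$. Lemma \ref{increment}(c) and H\"older's inequality give, for $x\in G$,
\begin{equation}\label{linear}
\begin{gathered}
|\tau(z_iw_i^3)|\leq\eta_i(\mu^3+3\mu^2),\qquad|\tau(z_iw_iR_{i-1})|\leq\eta_i(2\mu+1),\\
|\tau(z_ixw_i)|\leq\eta_i(\mu+1),\qquad|\tau(z_ix)|\leq\eta_i .
\end{gathered}
\end{equation}

We have $w_{i-1}=w_i+z_i$. By the Cauchy--Schwarz inequality, $\tau(z_iw_iz_iw_i)\leq\tau(z_i^2w_i^2)$ and $2|\tau(z_i^3w_i)|\leq\tau(z_i^2w_i^2)+\tau(z_i^4)$. Together with $z_i^4\leq z_i^2\leq h_i+\eta_i$, this gives
\[
\tau(w_{i-1}^4)\leq\tau(w_i^4)+4\tau(z_iw_i^3)+8\tau(h_iw_i^2)+3\tau(h_i)+\eta_i(8\mu^2+3).
\]
Since $R_{i-1}=R_i-h_i$, we also have
\[
\tau(w_{i-1}^2R_{i-1})\leq\tau(w_i^2R_i)-\tau(h_iw_i^2)+2\re\tau(z_iw_iR_{i-1})+\tau(h_i)+\eta_i .
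\]
Put $P_i=\tau(w_i^4)+8\tau(w_i^2R_i)+11\tau(R_i)$. In the resulting bound for $P_{i-1}-P_i$ the terms $\tau(h_iw_i^2)$ and $\tau(h_i)$ cancel, and \eqref{linear} yields
\[
P_{i-1}-P_i\leq\eta_i(4\mu^3+20\mu^2+32\mu+27)\leq27\eta_i(1+\mu)^3 .
\]
As $P_n=11$ and $P_i\geq\tau(w_i^4)$, we obtain $\mu^4\leq11+27\epsilon(1+\mu)^3$. Since $\epsilon\leq1/200$, this forces $\mu<2$.

Take $w=w_0$. Only the third inequality of the lemma remains to be checked. For $x\in G$,
\[
\tau(xw^2)=\sum_i\tau(xz_i^2)+2\sum_i\re\tau(z_ixw_i).
\]
The first sum is within $\epsilon$ of $\sum_i\tau(\theta_i(x))$, hence within $2\epsilon$ of $\tau(x)$. The second term has modulus at most $6\epsilon$ by \eqref{linear}.
\end{proof}

\begin{lemma}\label{combine}
Let $p,t_1,\dots,t_m\in B$ be contractions and put $g_k=t_kp$. Let $\lambda_1,\dots,\lambda_m\geq0$ have sum $1$. Given $x\in B$, $q\in\tilde B_+$ and $\epsilon>0$, there is $z\in\sum_kt_kBp$ such that, for all $\tau\in\TT$,
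\[
|\tau(x^*z)|<\epsilon,\qquad\Big|\tau(z^*qz)-\sum_k\lambda_k\tau(g_k^*qg_k)\Big|<\epsilon,\qquad\|z\|_4\leq5 .
\]
\end{lemma}

\begin{proof}
Put $Z_0=0$ and $Z_k=Z_{k-1}+\lambda_k^{1/2}g_kw_k$, where $w_k$ is obtained from Lemma \ref{variance} with a small tolerance and the set
\[
\{p,\ x^*g_k,\ g_k^*qg_k,\ Z_{k-1}^*qg_k,\ |Z_{k-1}|^2Z_{k-1}^*g_k\}.
\]
For small enough tolerances, $Z_m$ satisfies the first two inequalities with $\epsilon/2$ in place of $\epsilon$. Let $\mu=\|Z_{k-1}\|_4$ and $\nu=\|\lambda_k^{1/2}g_kw_k\|_4\leq2\lambda_k^{1/2}$. In the expansion of $\tau(|Z_k|^4)$ we may assume that the terms linear in $w_k$ add up to less than $m^{-2}$. By H\"older's inequality,
\[
\|Z_k\|_4^4\leq\mu^4+6\mu^2\nu^2+4\mu\nu^3+\nu^4+m^{-2}\leq(\mu^2+4\nu^2+m^{-1})^2 .
\]
Hence $\|Z_m\|_4^2\leq17$. The element $z=\sum_k\lambda_k^{1/2}t_kw_kp$ is as close to $Z_m$ in norm as we wish, and so has the required properties.
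\end{proof}

We now prove a general position statement. It says that a generic element of $\overline{bBe}$ is injective on the closed projection $1_{\{1\}}(e)$, up to a projection on which all bounded traces vanish. Write $f_k(t)=(1-kt)_+$ for $k\geq1$.

\begin{lemma}\label{generic}
Let $e,b\in B_+$, with $\|e\|\leq1$, satisfy $d_\tau(e)\leq d_\tau(b)$ for all $\tau\in\TT$. Then there is $x\in\overline{bBe}$ such that $R=(x^*x+1-e)^{1/2}$ satisfies
\[
\lim_{k\to\infty}\ \sup_{\tau\in\TT}d_\tau(f_k(R))=0 .
\]
\end{lemma}

\begin{proof}
For $x\in\overline{bBe}$ put $R_x=(x^*x+1-e)^{1/2}$, and let $N_x\in\tilde B^{**}$ be its kernel projection. Note that $R_x\in1+\her(e)$, so $f_k(R_x)\in\her(e)$. By compactness of $\TT$,
\[
D(x):=\sup_{\tau\in\TT}\tau(N_x)=\inf_k\ \sup_{\tau\in\TT}\tau(f_k(R_x)).
\]
Thus $D$ is upper semicontinuous with values in $[0,1]$. Since $d_\tau(f_{2k}(R_x))\leq2\tau(f_k(R_x))$, it suffices to find $x$ with $D(x)=0$. For $0<t\leq1$ set
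\[
K=100\,t^{-1/2},\qquad\gamma=\frac{t}{32(K+2)^2}.
\]
We will show that if $D(x)\geq t$, then there are $x'$ arbitrarily close to $x$ with $D(x')\leq D(x)-\gamma$. It follows that each of the open sets $\{D<t\}$ is dense, and Baire's theorem finishes the proof.

Suppose then that $D(x)\geq t$. Write $R=R_x$ and let $X$ be the column $(x,(1-e)^{1/2})^{\mathrm t}$, so that $|X|=R$. Let $0<\delta<1/2$ and put
\[
P=1_{[0,2\delta)}(R),\qquad P_0=1_{[0,\delta]}(R),\qquad Q=1_{[0,2\delta)}(|X^*|).
\]
Then $QX=XP$. For all small enough $\delta$ we have $\tau(P)\leq D(x)+\gamma$ for every $\tau\in\TT$. Choose a continuous $0\leq f\leq1$ with $f=1$ on $[0,\delta]$ and $f=0$ on $[2\delta,\infty)$. Put $p=f(R)\in\her(e)$ and $r=(1-\delta^{-2}R^2)_+\in B$, and let $q\in\tilde B_+$ be the upper left entry of $f(|X^*|)$.

Fix $\tau\in\TT$ and work in the finite von Neumann algebra $\pi_\tau(\tilde B)''$. The support projections of $e$ and $b$ satisfy $s_e\precsim s_b$, by hypothesis, and $P_0\leq s_e$. The left support $\ell$ of $x(1-P_0)=x(s_e-P_0)$ satisfies $\ell\leq s_b$ and $\ell\precsim s_e-P_0$. So there is a partial isometry $v$ with $v^*v=P_0$ and $vv^*\leq s_b-\ell$. If $\zeta$ is in the range of $v$, then $(\zeta,0)$ is orthogonal to the range of $X(1-P_0)$, and is therefore fixed by $f(|X^*|)$. Hence $\tau(v^*qv)=\tau(P_0)\geq\tau(r)$. Since $v=s_bvp$, Kaplansky's density theorem gives a contraction $t'\in\overline{bB}$ such that $g=t'p$ satisfies $\tau(g^*qg)>\tau(r)-\gamma$.

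This holds for each $\tau$ in the compact convex set $\TT$, with $g$ depending on $\tau$. By the Hahn--Banach theorem, some convex combination satisfies $\sum_k\lambda_k\tau(g_k^*qg_k)>\tau(r)-\gamma$ for all $\tau\in\TT$ at once. Lemma \ref{combine} now gives $z\in\overline{bBe}$ with $zP=z$ and
\[
|\tau(x^*z)|<\gamma\delta,\qquad\tau(z^*qz)>\tau(r)-2\gamma,\qquad\|z\|_4\leq5\qquad(\tau\in\TT).
\]
Let $Z=(z,0)^{\mathrm t}$ and $Y=\delta^{-1}XP+QZ$. Since $Q\geq f(|X^*|)$ and $\delta^{-2}R^2P+r\geq P$,
\begin{equation}\label{mass}
\tau(Y^*Y)\geq\delta^{-2}\tau(R^2P)+2\delta^{-1}\re\tau(x^*z)+\tau(z^*qz)\geq\tau(P)-4\gamma .
\end{equation}

Truncate $z$ by setting $z'=z\min(1,K|z|^{-1})$. Then $z'\in\overline{bBe}$, $z'P=z'$, $\|z'\|\leq K$, and $\|z-z'\|_2\leq\|z\|_4^2/K\leq t^{1/2}/4$. Define $Z'$ and $Y'$ from $z'$ in the same way, and put $x'=x+\delta z'$. Then $\|x'-x\|\leq\delta K$, which tends to $0$ with $\delta$.

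The projection $N_{x'}$ is the kernel projection of $X'=X+\delta Z'$. On the range of $1-P$ the operator $X'$ agrees with $X$ and is injective. So $P$ is injective on the kernel of $X'$. Moreover $QX'=\delta Y'=\delta Y'P$, so $P$ maps this kernel into the kernel of $Y'$. Consequently
\[
\tau(N_{x'})\leq\tau(P)-\tau(s),
\]
where $s\leq P$ is the support projection of $|Y'|$. If $\tau(P)\leq t/2$, this is at most $D(x)-\gamma$. If $\tau(P)>t/2$, then \eqref{mass} gives $\|Y\|_2\geq t^{1/2}/2$, and so $\|Y'\|_2\geq t^{1/2}/4$. Since $\|Y'\|\leq K+2$, we get $\tau(s)\geq2\gamma$, and again $\tau(N_{x'})\leq D(x)-\gamma$.
\end{proof}

\begin{proposition}\label{comparison}
Suppose that $A$ is nowhere scattered and has nuclear property C. Let $a,b,c\in A_+$. If $k[a]\leq k[b]$ for some $k\geq1$ and $a\in\Id(c)$, then $[a]\leq[b]+[c]$.
\end{proposition}

\begin{proof}
Let $\epsilon>0$. By (F2) and Lemma \ref{rooms} there are pairwise orthogonal $c_i\in\her(c)_+$ with $(a-\epsilon)_+\in\Id(c_i)$ for all $i$. Choose $y\in M_k(A)$ with $y^*y=(a-\epsilon)_+\otimes1_k$ and $yy^*\in M_k(\her(b))$. The sum $b''$ of the diagonal entries of $yy^*$ lies in $\her(b)\cap\Id((a-\epsilon)_+)$, and $k[(a-\epsilon)_+]\leq k[b'']$. Let $e=g(a)$, where $0\leq g\leq1$, $g=0$ on $[0,2\epsilon]$, and $g=1$ on $[3\epsilon,\infty)$. For some $t>0$ the element $b'=(b''-t)_+$ satisfies $k[e]\leq k[b']$. By (F2) there are $N_i\in\mathbb N$ with
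\begin{equation}\label{Ni}
[e+b']\leq N_i[c_i].
\end{equation}

Apply Lemma \ref{generic} to $e$ and $b'$ in $B=\her(e+b')$, obtaining $x$ and $R$. Choose $l_1<l_2<\cdots$ such that $d_\tau(f_{l_i}(R))\leq1/(2N_i)$ for all $\tau\in\TT(B)$. By \eqref{Ni}, $d_\tau(f_{l_i}(R))\leq\frac12d_\tau(c_i)$ for all traces $\tau$ on $A$. Put
\[
a_i=f_{2l_i}(R)=2(f_{l_i}(R)-\tfrac12)_+ .
\]
This is a decreasing sequence, and by (F3) we have $k_i[a_i]\leq k_i[c_i]$ for suitable $k_i$. Lemma \ref{descending} gives $n$ such that $a'=(a_n-1/2)_+$ satisfies $[a']\leq\sum_{i=1}^n[c_i]\leq[c]$.

By functional calculus, $R^2+a'=x^*x+1-e+a'$ is invertible. Multiplying on both sides by $(a-3\epsilon)_+$, which annihilates $1-e$, we get
\[
[(a-3\epsilon)_+]\leq[x^*x]+[a']\leq[b]+[c].
\]
Now let $\epsilon\to0$.
\end{proof}

We need two known results on the Global Glimm Property. An algebra has this property if for every positive $b$, every $\epsilon>0$ and every $N$, there is a c.p.c.\ order zero map $M_N\to\her(b)$ whose range generates an ideal containing $(b-\epsilon)_+$. By Thiel and Vilalta \cite[Theorem 3.6]{TV2}, this holds if and only if for all $x'\ll x$ in $Cu(A)$ there is $y$ with $2y\leq x$ and $x'\leq\infty y$. By Thiel \cite{Thiel}, an exact C$^*$-algebra with the Global Glimm Property and almost unperforated Cuntz semigroup is pure.

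\begin{proof}[Proof of Theorem \ref{main}]
We verify the two hypotheses of Thiel's theorem. It is enough to consider classes of elements of matrix algebras over $A$, and by Lemma \ref{permanence} we may assume that these elements are in $A$.

Let $b\in A_+$ and $\epsilon>0$, and put $b'=(b-\epsilon/2)_+$. By Lemma \ref{rooms} and (F2) there are orthogonal $c_1,\dots,c_4\in\her(b)_+$ and $N\geq1$ with $[b']\leq N[c_j]$ for each $j$. Lemma \ref{two} gives $y\in\her(b')_+$ with $(b-\epsilon)_+\in\Id(y)$ and
\[
d_\tau(y)\leq\frac1{2N}d_\tau(b')\leq\frac12d_\tau(c_j)
\]
for all $j$ and all traces $\tau$. Applying (F3) and Proposition \ref{comparison} to the elements $(y-t)_+$, $t>0$, we get $[y]\leq[c_1]+[c_2]$ and $[y]\leq[c_3]+[c_4]$. Hence $2[y]\leq[b]$. This proves the Global Glimm Property.

Next, suppose that $(k+1)[a]\leq k[b]$, and let $\epsilon>0$. Since $a\in\Id(b)$, the Global Glimm Property and (F2) give a c.p.c.\ order zero map $\kappa\colon M_{k+1}\to\her(b)$ and $t>0$ such that $(a-\epsilon)_+\in\Id(c)$, where $c=(\kappa(e_{11})-t)_+$. Put
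\[
b_0=(t-\kappa(e_{11}))_+\,b\,(t-\kappa(e_{11}))_+ .
\]
Then $b_0$ and $c$ are orthogonal elements of $\her(b)$. We have $[b]\leq[b_0]+[\kappa(e_{11})]$, because $(t-\kappa(e_{11}))_+^2+\kappa(e_{11})$ is invertible. We also have $k[\kappa(e_{11})]\leq[b_0]$, because $\kappa(e_{ll})\in\her(b_0)$ for $l\geq2$. Therefore
\[
(k+1)[(a-\epsilon)_+]\leq k[b]\leq(k+1)[b_0].
\]
By Proposition \ref{comparison}, $[(a-\epsilon)_+]\leq[b_0]+[c]\leq[b]$. Thus $[a]\leq[b]$, and $Cu(A)$ is almost unperforated.
\end{proof}

\section{Criteria for nuclear property C, and stability}

Let us first check that Definition \ref{defC} extends the topological notion.

\begin{proposition}\label{commutative}
For a compact metric space $X$, the algebra $C(X)$ has nuclear property C if and only if $X$ is a C-space.
\end{proposition}

\begin{proof}
Suppose that $X$ is a C-space. Cover it by finite disjoint families $\mathcal U_1,\dots,\mathcal U_n$ of non-empty open sets, such that the functions in $F_i$ vary by less than $\epsilon_i$ on each member of $\mathcal U_i$. Take a subordinate partition of unity $(h_{i,U})$ and points $x_U\in U$. The colours $\theta_i(g)=\sum_{U\in\mathcal U_i}g(x_U)h_{i,U}$ are as required, provided that $F\subseteq F_i$ and $\epsilon_i<\epsilon$, as we may assume.

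Conversely, a colour of $C(X)$ has only one dimensional blocks. So $\theta_i(g)=\sum_\beta\rho_\beta(g)h_{i,\beta}$, with states $\rho_\beta$ and orthogonal positive functions $h_{i,\beta}$. If $\theta_i$ is $(F_i,\epsilon_i)$-fine, then $h_{i,\beta}|g-\rho_\beta(g)|\leq\epsilon_i$ for $g\in F_i$. Hence these functions vary by at most $2^{i+2}\epsilon_i$ on each of the disjoint open sets $\{h_{i,\beta}>2^{-i-1}\}$. For a suitable choice of $(F_i,\epsilon_i)$, these sets have diameter less than $\delta_i$. They cover $X$ as soon as $\sum_i\theta_i(1)>1/2$.
\end{proof}

Fineness can be tested on finitely many elements. For a completely positive map $\theta$ from $\tilde A$ to a C$^*$-algebra containing $A$, put
\[
\Delta_\theta(a)=\theta(a^*a)-\theta(a^*)a-a^*\theta(a)+a^*\theta(1)a .
\]
If $\theta=V^*\sigma(\cdot)V$ is a Stinespring dilation, then $\Delta_\theta(a)=|\sigma(a)V-Va|^2$. Thus $\Delta_\theta(a)$ is positive and additive in $\theta$, and for contractive $\theta$,
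\begin{equation}\label{defect}
\|\theta(xa)-\theta(x)a\|\leq\|\Delta_\theta(a)\|^{1/2}\|x\|,\qquad
\|\theta(ax)-a\theta(x)\|\leq\|\Delta_\theta(a^*)\|^{1/2}\|x\| .
\end{equation}

Following \cite[Definition 4]{Robert}, $A$ has \emph{nuclear dimension at most $\omega$} if for $i=1,2,\dots$ there are nets of c.p.c.\ maps $\psi^i_\lambda\colon A\to M^i_\lambda$ and $\phi^i_\lambda\colon M^i_\lambda\to A$, with $M^i_\lambda$ finite dimensional, such that the induced maps
\[
A\xrightarrow{\ \Psi^i\ }\textstyle\prod_\lambda M^i_\lambda/\bigoplus_\lambda M^i_\lambda\xrightarrow{\ \Phi^i\ }\prod_\lambda A/\bigoplus_\lambda A
\]
have order zero and $\sum_{i=1}^\infty\Phi^i\Psi^i(a)$ converges in norm to $a$ for every $a\in A$.

\begin{proposition}\label{omega}
Nuclear dimension at most $\omega$ implies nuclear property C. This remains true if the maps $\Psi^i$ are not assumed to have order zero.
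\end{proposition}

\begin{proof}
We first arrange that each $\phi^i_\lambda$ has order zero. Fix $i$ and write $\phi=\phi^i_\lambda$, $M=M^i_\lambda$ and $h=\phi(1)$. Since $\Phi^i$ has order zero, there are $\delta=\delta_\lambda>0$, tending to $0$, such that $\|h\phi(xy)-\phi(x)\phi(y)\|\leq\delta$ for all contractions $x,y\in M$. Write $\phi=V^*\sigma(\cdot)V$, where $\sigma$ is the representation of $M$ on the Hilbert module $E=M\otimes_\phi A$ and $V\in\KK(A,E)$. Expanding the square gives $\|\sigma(x)Vh-V\phi(x)\|^2\leq2\delta$ for contractions $x$. Hence $\|[\sigma(x),(VV^*)^2]\|\leq(8\delta)^{1/2}$. Put $\eta=(8\delta)^{1/8}$, which we may assume is less than $1$. Averaging $VV^*$ over the unitary group of $M$, we obtain a positive contraction $k\in\KK(E)$ that commutes with $\sigma(M)$ and satisfies $\|k-VV^*\|\leq\eta^2$.

Let $c=(k-\eta)_+$ and $y=V^*g(k)$, where $g(t)=((t-\eta)_+/t)^{1/2}$. Then $(1-\eta)c\leq y^*y\leq(1+\eta)c$ and $\|y-V^*\|^2\leq\eta+\eta^2$. Lemma \ref{polar}, applied in $\KK(A\oplus E)$, gives $W\in\KK(E,A)$ with $W^*W=c$ and $\|W-y\|\leq\eta^{1/2}$. The map $W\sigma(\cdot)W^*$ is c.p.c.\ of order zero, and its distance to $\phi$ tends to $0$ with $\delta$. We may use it in place of $\phi$ without changing $\Phi^i$.

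Now let $(F,\epsilon)$ and $(F_i,\epsilon_i)$ be given. Choose $n$ such that $\|\sum_{i=1}^n\Phi^i\Psi^i(a)-a\|<\epsilon/2$ for $a\in F$. Let $e\in A_+$ be a contraction that is approximately a unit for $F\cup F_1\cup\dots\cup F_n$, and put $\theta^i_\lambda=\phi^i_\lambda\psi^i_\lambda(e\cdot e)$. The map $x\mapsto exe-\sum_{i=1}^n\Phi^i\Psi^i(exe)$ is completely positive. Therefore
\[
\limsup_\lambda\|\Delta_{\theta^i_\lambda}(a)\|\leq\|[a,e]\|^2\quad\hbox{and}\quad\limsup_\lambda\Big\|\sum_{i=1}^n\theta^i_\lambda(1)\Big\|\leq1 .
\]
By \eqref{defect}, for suitable $e$ and large $\lambda$ the colours $\theta^i_\lambda$, multiplied by a scalar slightly less than $1$, satisfy Definition \ref{defC}.
\end{proof}

\begin{remark}
It is asked in \cite[Section 3]{Robert} whether the order zero condition on the maps $\Psi^i$ may be omitted from the definition. It may. Once the $\phi^i_\lambda$ have order zero, normalize them so that \eqref{product} holds; this does not change $\Phi^i\Psi^i$. Since $0\leq\Phi^i\Psi^i(a)\leq a$ for $a\in A_+$, the map $\Phi^i\Psi^i$ preserves orthogonality, and by \eqref{product} so does $\Psi^i$.
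\end{remark}

\begin{remark}
In the last proof $n$ depends only on $(F,\epsilon)$. Taking $F=\{1\}$ and $\epsilon=1/2$ in the proof of Proposition \ref{commutative}, we see that $C(X)$ has nuclear dimension at most $\omega$ only if $X$ is finite dimensional. So nuclear property C is strictly weaker, and Corollary \ref{equiv} needs its hypothesis on subquotients.
\end{remark}

\begin{proof}[Proof of Corollary \ref{equiv}]
We use two results. First, a separable nuclear C$^*$-algebra with almost unperforated and almost divisible Cuntz semigroup is $\ZZ$-stable \cite{OAI2}; for simple algebras see also \cite[Theorem B]{EHSSTW}. (Under almost unperforation, almost divisibility is equivalent to its stronger form $ky\leq x\leq(k+1)y$; see \cite[Section 7.3]{APT}.) With Theorem \ref{main}, this gives (i)$\Rightarrow$(iv). Second, $A\otimes\ZZ$ has nuclear dimension at most one for every separable nuclear $A$ \cite{OAI1}; for simple algebras see \cite{CETWW,CE}. This gives (iv)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(ii) is \cite[Proposition 1]{Robert}, and (ii)$\Rightarrow$(i) is Proposition \ref{omega}.
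\end{proof}

Nuclear dimension is usually estimated by cutting an algebra into a bounded number of simpler pieces. By the next corollary, the bound on the number of pieces can be traded for control of their accuracy.

\begin{corollary}
Let $A$ be unital and nowhere scattered, and let $d\in\mathbb N$. Suppose that for every sequence $(G_i,\delta_i)$ of finite subsets of $A$ and positive numbers there are $k_1,\dots,k_n\in A$ with $\sum_ik_i^*k_i=1$, and subalgebras $D_1,\dots,D_n\subseteq A$ of nuclear dimension at most $d$, such that
\[
\|[k_i,a]\|<\delta_i\quad\hbox{and}\quad\mathrm{dist}(k_i^*ak_i,D_i)<\delta_i\qquad(a\in G_i).
\]
Then $A$ is $\ZZ$-stable and has nuclear dimension at most one.
\end{corollary}

\begin{proof}
Given the data of Definition \ref{defC}, divide the sets $F_1,F_2,\dots$ into consecutive groups of $d+1$. Let $G_i$ contain $1$, $F$, and the elements $a,a^*,a^*a,aa^*$ for all $a$ in the sets of the $i$-th group. Take an approximation $\sum_{j=0}^d\phi_{ij}\psi_{ij}$ of the identity of $D_i$, extend each $\psi_{ij}$ to $A$ by Arveson's theorem, and put $\theta_{ij}=\phi_{ij}\psi_{ij}(k_i^*\cdot k_i)$. If the approximation is good enough, $\sum_j\theta_{ij}$ is within $(d+3)\delta_i$ of the map $x\mapsto k_i^*xk_i$ on $G_i$. For the latter map $\Delta(a)=|[a,k_i]|^2$. By positivity and additivity of $\Delta$, and by \eqref{defect}, the colours $\theta_{ij}$ are as fine as required when $\delta_i$ is small. When $\sum_i\delta_i$ is small, their sum is close to the identity on $F\cup\{1\}$, and a slight rescaling makes it contractive. So $A$ has nuclear property C, and Corollary \ref{equiv} applies.
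\end{proof}

Finally, the stability criterion of \cite{Robert} extends to all algebras with nuclear property C, nowhere scattered or not. Recall that $\omega$-comparison means that $x\leq\sum_{i=1}^\infty y_i$ whenever $(k_i+1)x\leq k_iy_i$ for suitable $k_i$.

\begin{corollary}
If $A$ has nuclear property C, then $Cu(A)$ has $\omega$-comparison. Consequently, a hereditary subalgebra of $A\otimes\KK$ is stable precisely when it admits neither a non-zero unital quotient nor a non-zero bounded trace.
\end{corollary}

\begin{proof}
For the first assertion, apply Lemma \ref{descending} to constant sequences in the algebras $M_k(A)$. The second follows from the theorem of Ortega, Perera and R\o rdam \cite{OPR}, exactly as in \cite[Corollary 1]{Robert}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \emph{Excising states of C$^*$-algebras}, Canad. J. Math. 38 (1986).

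\bibitem{APT} R. Antoine, F. Perera and H. Thiel, \emph{Tensor products and regularity properties of Cuntz semigroups}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem{BK} E. Blanchard and E. Kirchberg, \emph{Non-simple purely infinite C$^*$-algebras: the Hausdorff case}, J. Funct. Anal. 207 (2004).

\bibitem{CE} J. Castillejos and S. Evington, \emph{Nuclear dimension of simple stably projectionless C$^*$-algebras}, Anal. PDE 13 (2020).

\bibitem{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White and W. Winter, \emph{Nuclear dimension of simple C$^*$-algebras}, Invent. Math. 224 (2021).

\bibitem{Connes} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).

\bibitem{CP} J. Cuntz and G. K. Pedersen, \emph{Equivalence and traces on C$^*$-algebras}, J. Funct. Anal. 33 (1979).

\bibitem{EHSSTW} S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis and S. White, \emph{Regular simple nuclear C$^*$-algebras}, arXiv:2610.09390.

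\bibitem{Haagerup} U. Haagerup, \emph{Quasitraces on exact C$^*$-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).

\bibitem{Haver} W. E. Haver, \emph{A covering property for metric spaces}, Lecture Notes in Math. 375, Springer, 1974.

\bibitem{HKW} I. Hirshberg, E. Kirchberg and S. White, \emph{Decomposable approximations of nuclear C$^*$-algebras}, Adv. Math. 230 (2012).

\bibitem{JX} M. Junge and Q. Xu, \emph{Noncommutative Burkholder/Rosenthal inequalities}, Ann. Probab. 31 (2003).

\bibitem{KR} E. Kirchberg and M. R\o rdam, \emph{Central sequence C$^*$-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. 695 (2014).

\bibitem{MS} H. Matui and Y. Sato, \emph{Strict comparison and $\ZZ$-absorption of nuclear C$^*$-algebras}, Acta Math. 209 (2012).

\bibitem{OAI1} OpenAI, \emph{Nuclear dimension and Jiang--Su stability without elementary subquotients}, preprint, September 2026, github.com/openai/math.

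\bibitem{OAI2} OpenAI, \emph{Cuntz comparison and Jiang--Su absorption}, preprint, September 2026, github.com/openai/math.

\bibitem{OPR} E. Ortega, F. Perera and M. R\o rdam, \emph{The corona factorization property, stability, and the Cuntz semigroup of a C$^*$-algebra}, Int. Math. Res. Not. (2012).

\bibitem{Phillips} N. C. Phillips, \emph{Large subalgebras}, arXiv:1408.5546.

\bibitem{Robert} L. Robert, \emph{Nuclear dimension and $n$-comparison}, M\"unster J. Math. 4 (2011). Numbering refers to the 2010 arXiv version.

\bibitem{RT} L. Robert and A. Tikuisis, \emph{Nuclear dimension and $\ZZ$-stability of non-simple C$^*$-algebras}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{Thiel} H. Thiel, \emph{Ranks of operators and pureness of C$^*$-algebras}, arXiv:2610.06761.

\bibitem{TV1} H. Thiel and E. Vilalta, \emph{Nowhere scattered C$^*$-algebras}, J. Noncommut. Geom. 18 (2024).

\bibitem{TV2} H. Thiel and E. Vilalta, \emph{The Global Glimm Property}, Trans. Amer. Math. Soc. 376 (2023).

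\bibitem{Tik} A. Tikuisis, \emph{Nuclear dimension, $\ZZ$-stability, and algebraic simplicity for stably projectionless C$^*$-algebras}, Math. Ann. 358 (2014).

\bibitem{Toms} A. S. Toms, \emph{Comparison theory and smooth minimal C$^*$-dynamics}, Comm. Math. Phys. 289 (2009).

\bibitem{Usp} V. V. Uspenskij, \emph{A selection theorem for C-spaces}, Topology Appl. 85 (1998).

\bibitem{Winter} W. Winter, \emph{Nuclear dimension and $\ZZ$-stability of pure C$^*$-algebras}, Invent. Math. 187 (2012).

\bibitem{WZ1} W. Winter and J. Zacharias, \emph{The nuclear dimension of C$^*$-algebras}, Adv. Math. 224 (2010).

\bibitem{WZ2} W. Winter and J. Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. 2 (2009).

\bibitem{ZZ} J. Zhu and J. Zhang, \emph{Transfinite extension of nuclear dimension}, arXiv:2402.16335.

\end{thebibliography}

\end{document}
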